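# A short proof of an O(log² k) bound for dynamic balanced partitioning on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Räcke, Schmid and Zabrodin gave a randomized $O(\varepsilon^{-1}\log^3 k)$-competitive algorithm for dynamic balanced graph partitioning with ring demands, where servers have capacity $k$ and the resource augmentation is $2+\varepsilon$. We give a short, elementary proof that uses no external results. It also improves the ratio to $O(\varepsilon^{-1}\log^2 k)$. The main step is a counting argument: within any window of about $(1+\varepsilon/2)k$ processes, a token can stay on an edge cut by the optimum while moving only $O(1/\varepsilon)$ amortized steps per migration.

## 1. Introduction

### The problem

There are $\ell$ servers and $n\le \ell k$ processes, where $k\ge2$. The processes are the integers modulo $n$, and *edge $x$* of the ring joins processes $x$ and $x+1$. An initial assignment with at most $k$ processes per server is given.

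In each step $t=1,\dots,T$, an edge is requested. The algorithm pays $1$ if the edge is *cut*, meaning that its endpoints are on different servers. It may then migrate processes at cost $1$ each.

An offline solution may place at most $k$ processes on a server. An online algorithm with *augmentation* $\alpha$ may place up to $\alpha k$. The adversary is oblivious, so the requests do not depend on the algorithm's random choices.

### Previous results

The problem was introduced by Avin, Bienkowski, Loukas, Pacut and Schmid [1]. They showed that deterministic algorithms have competitive ratio $\Omega(k)$, even on a ring and with augmentation.

The main theorem of Räcke, Schmid and Zabrodin [9, Theorem 2.1] gives a randomized algorithm with augmentation $2+\varepsilon$ and expected cost
$$O(\varepsilon^{-1}\log^3k)\cdot \mathrm{OPT}+c,$$
where $c$ does not depend on the requests. To my knowledge, this is the best previous bound for an arbitrary number of servers, and theirs is the only proof of it.

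For two servers, Basiak, Bienkowski, Even and Tatarczuk [4] obtained ratio $O(\varepsilon^{-3}\log^2 n)$ with augmentation $3/2+\varepsilon$. Both papers use the metrical task system (MTS) algorithm of Bubeck, Cohen, Lee and Lee [7] as a black box.

### What is new

**Theorem.** *For every $\varepsilon\in(0,1]$ there is a randomized online algorithm with augmentation $2+\varepsilon$ and the following guarantee. For every request sequence, and every offline solution with communication cost $\mathrm{comm}$ and migration cost $\mathrm{mig}$, the algorithm's expected cost is at most*
$$6\,\mathrm{comm}+O(\varepsilon^{-1}\log^2k)\,\mathrm{mig}+O(n\log^2k).$$
*In particular, the algorithm is $O(\varepsilon^{-1}\log^2k)$-competitive.*

This implies the main theorem of [9] and improves it by a factor of $\log k$. The separate result of [9] on strict competitiveness against a static optimum is not considered here.

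As in [9], we cover the ring by windows and maintain one cut edge in each. The proof is simpler in two ways.

1. **The comparison with the optimum is direct.** The proof in [9] passes through a global "well behaved" clustering. That clustering is maintained with three invariants and four operations, analysed with an entropy potential that loses a factor $\log k$, and then fitted to randomly shifted windows. Lemma 1 replaces all of this with a count inside one fixed window.

2. **No MTS theorem is needed.** Section 4 proves the required online bound from scratch. That bound is known, and a reader who accepts the black box used in [9] can stop after Section 3.

## 2. Following a cut edge

Consider a path with vertices $0,\dots,m$, where edge $x$ joins $x$ and $x+1$. Given colorings $c_1,\dots,c_T$ of its vertices, a *recoloring* is a pair $(v,t)$ with $c_t(v)\ne c_{t+1}(v)$.

**Lemma 1.** *Let $m\ge k$. Suppose that each $c_t$ uses every color at most $k$ times, and that there are $M$ recolorings. Then there are edges $y_1,\dots,y_T$ such that the endpoints of $y_t$ have different colors in $c_t$, and*
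$$\sum_{t<T}|y_{t+1}-y_t|\le 3m\Big(1+\frac{M}{m-k+1}\Big).$$

*Proof.* Split the times greedily into consecutive phases. Make each phase as long as possible, subject to having at most $m-k$ recolorings between its colorings. Every phase but the last, together with the transition out of it, contains at least $m-k+1$ recolorings. So there are at most $1+M/(m-k+1)$ phases. It suffices to keep a token on a bichromatic edge while moving it at most $3m$ per phase.

Fix a phase. At least $(m+1)-(m-k)=k+1$ vertices keep their color throughout it. Two of them, say $u<v$, therefore have different colors. Call a vertex *red* if it currently has the color of $u$, and *blue* otherwise. During this phase $u$ is always red and $v$ is always blue.

Start the phase by moving the token to edge $u$, a distance of at most $m$. Call a vertex *misplaced* if it is blue and to the left of the token, or red and to the right of the token. At each time $t$ of the phase, apply this rule:

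> While an endpoint of the token's edge is misplaced, move the token one step, across that endpoint.

The token never crosses $u$ or $v$, since they are never misplaced. Hence it stays on the path.

Each step reduces the number of misplaced vertices by one. This number starts at no more than $m$, and each recoloring raises it by at most one. So the rule makes at most $m+(m-k)\le2m$ steps in the whole phase.

When the rule stops, the left endpoint of the token's edge is red and the right endpoint is blue. Let $y_t$ be that edge. ∎

Following a subset of the optimum's cut edges is an idea from [9]. Phases and a Hamming-distance potential are also used in [4], for two servers. The new observation is that two vertices which keep their colors both confine the token and reduce any number of colors to two.

## 3. Proof of the theorem

The *hitting game* is played with one token on the positions $0,\dots,m-1$. In each step, at most one position is requested. The player pays $1$ if the token is on that position. The player may then move the token, paying the distance moved.

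**Lemma 2.** *Let $D=1+\lceil\log_2m\rceil$. There is a randomized online strategy for the hitting game with the following guarantee. Fix any request sequence and any positions $y_1,\dots,y_T$. Let $H$ be the number of steps $t$ in which $y_t$ is requested, and let $V=\sum_{t<T}|y_{t+1}-y_t|$. Then the expected cost of the strategy is at most*
$$3H+12D^2V+48Dm.$$

We prove Lemma 2 in Section 4. To deduce the theorem, set $m=k+\lfloor\varepsilon k/2\rfloor$. Then
$$2m\le(2+\varepsilon)k,\qquad \frac{m}{m-k+1}\le\frac3\varepsilon,\qquad D=O(\log k).$$
If $n\le2m$, we move all processes to one server after the first request, for a total cost of at most $n+1$. So assume $n>2m$.

**The algorithm.** Let $q=\lceil n/m\rceil$. Then $q\le\ell$ and $n\le qm<n+m$. For $i=1,\dots,q$, *window $i$* is the path on the processes $(i-1)m,\dots,im$, read modulo $n$. Consecutive windows share an endpoint, and the last window wraps around onto $0,\dots,qm-n$, where $qm-n<m$. So every process, and hence every edge, lies in at most two windows.

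In each window, run the strategy of Lemma 2 on its $m$ edges, ignoring requests outside the window. Write the position of the $i$th token as an integer $x_i$ with $(i-1)m\le x_i<im$.

After each step, represent each process by the unique congruent integer $v\in(x_1,x_1+n]$, and assign it to server
$$\max\{i: x_i<v\}.$$

**Loads.** A server $i<q$ holds at most $x_{i+1}-x_i<2m$ processes. Server $q$ holds the integers in $(x_q,x_1+n]$, if there are any, and $x_1+n-x_q<m+qm-(q-1)m=2m$. So the augmentation is at most $2+\varepsilon$.

**The games pay for the algorithm.** Every cut edge carries a token, so each communication cost is also paid in some game.

Moving a token between $x$ and $x+1$ can change the server of process $x+1$ only. For $i>1$, this is because only the test $x_i<x+1$ changes. For $i=1$, every other process keeps its representative, and hence its server. So the migration cost is at most the total token movement.

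The first step, which starts from the given initial assignment, costs at most $n+1$. The algorithm therefore pays at most $n+1$ plus the total cost of the $q$ games.

**Comparison with an offline solution.** Let $c_t$ color each process by its offline server at the moment request $t$ is served. Let $M_i$ be the number of recolorings in window $i$, so $\sum_iM_i\le2\,\mathrm{mig}$.

Apply Lemma 1 in window $i$, and let $H_i$ and $V_i$ be the values of $H$ and $V$ for the resulting sequence $y_1,\dots,y_T$. The offline solution cuts $y_t$ at time $t$, so it pays whenever $y_t$ is requested in step $t$. Using $qm\le2n$, we get
$$\sum_iH_i\le2\,\mathrm{comm},\qquad \sum_iV_i\le3qm+\frac9\varepsilon\sum_iM_i\le6n+\frac{18}\varepsilon\,\mathrm{mig}.$$
These sequences do not depend on the algorithm's random choices. By Lemma 2, the algorithm's expected cost is at most
$$n+1+6\,\mathrm{comm}+12D^2\Big(6n+\frac{18}{\varepsilon}\,\mathrm{mig}\Big)+96Dn .$$
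This proves the theorem. ∎

**Remark.** For the competitive ratio alone, Lemma 2 can be replaced by any $O(\log^2m)$-competitive MTS algorithm for $m$ equally spaced points on a line, such as [8, Theorem 5.6] or [7]. An MTS algorithm moves before paying for the request. Charging it before the move at most doubles its cost, because a token that is hit either stays and pays $1$ or moves and pays at least $1$.

## 4. The hitting game

We combine strategies in pairs along a randomly shifted binary tree. The ingredients are standard:

- Random hierarchical partitions are due to Bartal [2].
- Recursive combination appears in [3, 6, 8].
- Combining online algorithms by learning from experts is studied by Blum and Burch [5].
- The update rule below is a projected gradient step, as in [10].

For a strategy $A$ and an interval $J$ of steps, let $A(J)$ be the expected cost of $A$ during $J$.

**Lemma 3.** *Let $D\ge1$, and let $A$ and $B$ be online strategies whose tokens stay in a common set of at most $w$ consecutive positions. There is an online strategy $C$, staying in the same set, such that for every request sequence and every interval $J$,*
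$$C(J)\le(1+1/D)\min\{A(J),B(J)\}+(D+1)w.$$

*Proof.* Simulate $A$ and $B$, and let $a_t$ and $b_t$ be their costs in step $t$. Put $L=2Dw$ and $p_0=1/2$, and let
$$p_t=\text{the point of }[0,1]\text{ nearest to }p_{t-1}+\frac{a_t-b_t}{L}.$$
Draw one independent uniform threshold $\theta\in[0,1)$. At the end of step $t$ (and initially, for $t=0$), $C$ puts its token on that of $B$ if $\theta<p_t$, and on that of $A$ otherwise.

Condition on the random choices of $A$ and $B$. In step $t$, $C$ switches strategies with probability $|p_t-p_{t-1}|$. If it switches, it pays at most $1+(w-1)=w$. Otherwise it pays the same as the strategy it follows. So its expected cost in step $t$ is at most
$$a_t+p_t(b_t-a_t)+w\,|p_t-p_{t-1}|. \tag{1}$$

If $p_t>0$, then $p_t\le p_{t-1}+(a_t-b_t)/L$. Hence, whether or not $p_t=0$,
$$p_t(b_t-a_t)\le L\,p_t(p_{t-1}-p_t)\le\tfrac L2\,(p_{t-1}^2-p_t^2).$$
Also $p_t-p_{t-1}\le a_t/L$, which gives
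$$|p_t-p_{t-1}|\le 2a_t/L+(p_{t-1}-p_t).$$
Substitute both bounds into (1) and sum over $J$. The differences telescope, leaving at most
$$\Big(1+\frac{2w}L\Big)\sum_{t\in J}a_t+\frac L2+w=\Big(1+\frac1D\Big)\sum_{t\in J}a_t+(D+1)w.$$
Taking expectations gives the bound in terms of $A(J)$. Exchanging $A$ with $B$, and $p_t$ with $1-p_t$, gives the bound in terms of $B(J)$. ∎

*Proof of Lemma 2.* Note that $m\le2^{D-1}<2m$. Draw $s$ uniformly from $\{0,\dots,2^{D-1}-1\}$. For $j=0,\dots,D$, group the positions $x$ into *level-$j$ blocks* according to the value of $\lfloor(x+s)/2^j\rfloor$. The level-$0$ blocks are single positions, and there is one level-$D$ block. A level-$(j+1)$ block is the union of one or two level-$j$ blocks, its *children*.

Give each block a strategy:

- A level-$0$ block keeps its token at its only position.
- A block with one child copies that child's strategy.
- A level-$(j+1)$ block with two children combines their strategies by Lemma 3, with $w=2^{j+1}$.

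We play the strategy of the level-$D$ block.

Fix $s$. Let $F_j$ be the sum, over all $t$, of the expected cost in step $t$ of the strategy of the level-$j$ block containing $y_t$. Then $F_0=H$, and $F_D$ is our expected cost.

For $j<D$, split time into maximal intervals on which $y_t$ stays in one level-$j$ block, and let $N_j$ be their number. On each such interval, Lemma 3 bounds the cost of the parent block in terms of the cost of that block. (The bound is trivial for an only child.) Summing over the intervals gives
$$F_{j+1}\le(1+1/D)\,F_j+(D+1)\,2^{j+1}N_j.$$

Now average over $s$. Two adjacent positions lie in different level-$j$ blocks with probability $2^{-j}$. By a union bound, $\mathbb E N_j\le1+V/2^j$. Therefore
$$\mathbb EF_{j+1}\le(1+1/D)\,\mathbb EF_j+4D\,(2^j+V).$$
Since $(1+1/D)^D<3$ and $\sum_{j<D}2^j<4m$, iterating gives
$$\mathbb EF_D\le3\big(H+4D(4m+DV)\big)=3H+12D^2V+48Dm. \qquad ∎$$
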